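\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\sqrt{-1}}
\newcommand{\orb}{\chi_{\mathrm{orb}}}
\newcommand{\lorb}{\underline{\chi}_{\mathrm{orb}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UN}{\mathrm{U}(N)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[Free Mutual Information beyond Two Projections]{Free Mutual Information and Orbital Free Entropy \\ beyond Two Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
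\maketitle

\begin{abstract}
We prove the identity $i^*=-\orb$ along the liberation process in two regimes. For any number of finite-dimensional algebras in an {\it arbitrary} Connes-embeddable position, it holds from an explicit time on. For two diffuse algebras that generate an amenable algebra, it holds at {\it all} times, and both sides are computed exactly. The proofs give a microstates-free lower bound for $\orb$ and show that liberation never erases an amenable position of diffuse algebras.
\end{abstract}

\section{Introduction}

Mutual information has two free analogues. Voiculescu's free mutual information $i^*$ \cite{V6} integrates a Fisher information along the liberation process and involves no matrices. The orbital free entropy $\orb$ of Hiai, Miyamoto and Ueda \cite{HMU},\cite{U1} measures the set of unitaries that bring matricial microstates into a prescribed relative position. The unification problem asks when
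\begin{equation}\label{Eq-1.1}
i^*(A_1;\dots;A_n)=-\orb(A_1,\dots,A_n).
\end{equation}
After a heuristic argument in \cite{HU} and a partial result of Collins and Kemp \cite{CK}, Izumi and Ueda \cite{IU} proved \eqref{Eq-1.1} for two projections of trace $1/2$, and Hamdi \cite{Ha} proved it for two arbitrary projections. These proofs depend on the fact that the position of two projections is encoded by one measure on $[0,1]$. To our knowledge, \eqref{Eq-1.1} has not been established with a finite nonzero value in any essentially different situation; see \cite{U3} for the large deviation approach to the problem. For free entropy itself, $\chi\leq\chi^*$ always holds \cite{BCG} and equality holds for convex potentials \cite{Da},\cite{J1}, but equality is now known to fail for some tuples of finite entropy \cite{OA},\cite{J2}. So one should not expect \eqref{Eq-1.1} unconditionally, and we do not prove it in general. We prove it in two large classes.

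The first class consists of finite-dimensional algebras. Start the liberation process from {\it any} Connes-embeddable position of $A_1,\dots,A_n$. Then \eqref{Eq-1.1} holds at every time $t\geq 40+4\log K$, where $K$ depends only on $n$ and on the individual algebras (Theorem \ref{T-4.1}). This covers any number of projections. The second class involves no smallness condition. Suppose that $A$ and $B$ contain diffuse subalgebras which together generate an amenable algebra, and let $u$ be a unitary, free from $A\vee B$, with $\tau(u)\neq0$. Then both $i^*(uAu^*;B)$ and $-\orb(uAu^*,B)$ equal the logarithmic energy of the spectral measure of $u$, provided that $A\vee B$ is Connes-embeddable (Theorem \ref{T-4.2}). In both classes the limit superior in the definition of $\orb$ can be replaced by a limit inferior. We also treat one projection against a diffuse algebra (Theorem \ref{T-4.3}).

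The proofs regard liberation as a noisy observation. The entropy of a matrix model is governed by the best estimate of the noise given the observed position, whereas $i^*$ sees only estimates by non-commutative polynomials. We show that nothing is lost by this restriction, for opposite reasons in the two classes. In the first, loop equations show that everything orthogonal to the observed algebra has asymptotically zero conditional mean. In the second, the noise itself belongs to the observed algebra.

Several ingredients are borrowed. Proposition \ref{P-2.1} is the orbital form of the inequality of \cite{BCG}, proved by the method of Jekel and Pi \cite{JP}; we include it because we need it, and claim no novelty for it. The contraction argument for loop equations follows \cite{GM},\cite{CGM}. The use of amenability together with the projections onto reduced words is in the spirit of \cite{Oz},\cite{BH}. The lower bound for $\orb$ in Theorem \ref{T-4.2} is due to Ueda \cite{U2}.

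All non-commutative random variables live in one large tracial $W^*$-probability space with trace $\tau$. Subalgebras are unital von Neumann subalgebras, and they are assumed to be finitely generated whenever their orbital free entropy is mentioned. We write $A\vee B$ for the algebra generated by $A$ and $B$, and $E_A$ for the trace-preserving conditional expectation onto $A$. An algebra is {\it embeddable} if it embeds into an ultrapower of the hyperfinite II$_1$ factor. The symbols $U_t,U_{1,t},\dots,U_{n,t}$ denote free unitary Brownian motions \cite{Bi}, free from each other and from all the given data.

\section{Heat Flow on $\UN$ and Loop Equations}

We first fix the definitions. Let $\delta$ be the derivation with $\delta a=a\otimes1-1\otimes a$ on $A$ and $\delta=0$ on $B$. The liberation gradient $j(A:B)\in L^2(A\vee B)$ is determined by $\tau(j(A:B)p)=(\tau\otimes\tau)(\delta p)$ for polynomials $p$ in $A$ and $B$. Let $j_i(t)$ be the liberation gradient of $U_{i,t}A_iU_{i,t}^*$ with respect to the other $n-1$ liberated algebras. Then
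$$
i^*(A_1;\dots;A_n)=\frac12\int_0^\infty\sum_{i=1}^n\Vert j_i(t)\Vert_2^2\,dt .
$$
For $n=2$ one has $i^*(A;B)=\frac12\int_0^\infty\Vert j(U_tAU_t^*:B)\Vert_2^2\,dt$, see \cite[Remarks 10.2]{V6}.

Choose finite self-adjoint generating tuples $\mathbf{X}_i$ of $A_i$, and a number $R$ larger than their norms. Given tuples $\mathbf{A}_i$ of Hermitian $N\times N$ matrices of norm at most $R$, let $\Gamma(\mathbf{A};m,\varepsilon)$ be the set of $W\in\UN^n$ such that the moments of $(W_i\mathbf{A}_iW_i^*)_i$ of degree at most $m$ are within $\varepsilon$ of those of $(\mathbf{X}_i)_i$. With $\gamma$ the Haar probability measure,
$$
\orb(A_1,\dots,A_n)=\inf_{m,\varepsilon}\,\limsup_{N\to\infty}\frac1{N^2}\sup_{\mathbf{A}}\log\gamma(\Gamma(\mathbf{A};m,\varepsilon)).
$$
This does not depend on $R$ or on the generators. For hyperfinite $A_i$, one may fix any sequences of microstates $\mathbf{A}_i$ instead of taking the supremum \cite{HMU},\cite{U1}. We write $\lorb$ for the version with $\liminf$. Haar unitaries of sizes $N$ and $N+1$ can be coupled so that they differ by a matrix of bounded rank. Hence, in both versions, $N$ may be restricted to the multiples of a fixed integer.

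For a unitary $u$ with spectral measure $\nu$, put $\Sigma(u)=\iint\log|z-w|\,\nu(dz)\nu(dw)$. Let $d$ be the derivation with $du=1\otimes u$ and $du^*=-u^*\otimes1$. Define the self-adjoint vector $\xi(u)\in L^2(W^*(u))$, when it exists, by $\tau(\xi(u)p)=-\I\,(\tau\otimes\tau)(dp)$ for Laurent polynomials $p$. If $\sum_k|\tau(u^k)|<\infty$, then testing against powers of $u$ shows that
\begin{equation}\label{Eq-2.1}
\xi(u)=\I\sum_{k\geq1}\big(\overline{\tau(u^k)}\,u^k-\tau(u^k)\,u^{-k}\big).
\end{equation}
We use the following known facts.
\begin{itemize}
\item[(a)] $\xi(U_tu)$ exists for $t>0$, and $-\Sigma(u)=\frac12\int_0^\infty\Vert\xi(U_tu)\Vert_2^2\,dt$, possibly with both sides infinite \cite[Corollary 1.7, Proposition 8.7, Corollary 10.9]{V6}.
\item[(b)] If $u$ is free from $A\vee B$ and $\xi(u)$ exists, then $j(uAu^*:B)=-\I\,E_{uAu^*\vee B}(\xi(u))$ \cite[\S8]{V6}. Indeed, by freeness the defining relation of $\xi(u)$ persists when $d$ is extended by zero on $A\vee B$, and $d=-\delta$ on polynomials in $uAu^*$ and $B$.
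\item[(c)] If $\Sigma(u)>-\infty$, there are conjugation-invariant Borel sets $\Omega_N(u)\subset\UN$ whose elements converge uniformly in moments to $u$, and such that $N^{-2}\log\gamma(\Omega_N(u))\to\Sigma(u)$. This follows from the large deviation principle of \cite{HP}.
\item[(d)] Take independent conjugation-invariant random unitaries, and a uniformly bounded random tuple independent of them. If each of these converges in moments in probability, then they converge jointly, in probability, to free copies of the limits \cite{V1}.
\end{itemize}

Let $\tr$ be the normalized trace on $M_N(\mathbb{C})$. Let $(H_\alpha)$ be a basis of the Hermitian matrices with $N^2\tr(H_\alpha H_\beta)=\delta_{\alpha\beta}$, so that
\begin{equation}\label{Eq-2.2}
\sum_\alpha H_\alpha xH_\alpha=\tr(x)1,\qquad N^2\sum_\alpha\tr(xH_\alpha)H_\alpha=x .
\end{equation}
Let $G_1(t),\dots,G_n(t)$ be independent Brownian motions on $\UN$ for this normalization. They are conjugation-invariant and converge in moments to $U_t$ \cite{Bi}.

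Suppose that $W\in\UN^n$ is independent of these Brownian motions and has a bounded density $f$. For $t>0$ the tuple $W_i(t)=G_i(t)W_i$ has a smooth positive density $f_t$. Its {\it scores} are the Hermitian matrices $Z_i(t)$ such that the derivative of $\log f_t$ along $W_i(t)\mapsto e^{\I sH}W_i(t)$ at $s=0$ equals $N^2\tr(Z_i(t)H)$. The classical de Bruijn identity reads
\begin{equation}\label{Eq-2.3}
\frac1{N^2}\int f\log f\,d\gamma=\frac12\int_0^\infty\sum_i\E\Vert Z_i(t)\Vert_2^2\,dt .
\end{equation}
Let $p$ be a polynomial in the $W_j(t)^{\pm1}$ and constant matrices, and let $d_i$ be the derivation $d$ in the $i$-th variable. Integration by parts and \eqref{Eq-2.2} give
\begin{equation}\label{Eq-2.4}
\E\,\tr(Z_i(t)p)=-\I\,\E\,(\tr\otimes\tr)(d_ip).
\end{equation}

\begin{proposition}\label{P-2.1}
One has $i^*(A_1;\dots;A_n)\leq-\orb(A_1,\dots,A_n)$.
\end{proposition}
\begin{proof}
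We may assume $\orb>-\infty$. Choose sequences $N\to\infty$, $m\to\infty$, $\varepsilon\to0$ and tuples $\mathbf{A}$ such that $\Gamma=\Gamma(\mathbf{A};m,\varepsilon)$ satisfies $\liminf N^{-2}\log\gamma(\Gamma)\geq\orb$. Let $W$ be uniform on $\Gamma$. By (d), the tuples $W_j(t)\mathbf{A}_jW_j(t)^*$ converge jointly to the $U_{j,t}\mathbf{X}_jU_{j,t}^*$. If $p$ is a polynomial in these tuples, then the right-hand side of \eqref{Eq-2.4} converges to $\I\,\tau(j_i(t)p)$, and $\E\Vert p\Vert_2^2$ converges to $\Vert p\Vert_2^2$. The Cauchy--Schwarz inequality gives $\liminf\E\Vert Z_i(t)\Vert_2^2\geq\Vert j_i(t)\Vert_2^2$. The left-hand side of \eqref{Eq-2.3} is $-N^{-2}\log\gamma(\Gamma)$, so Fatou's lemma completes the proof.
\end{proof}

For a single unitary this argument loses nothing, and we obtain a matrix model of the noise whose score is asymptotically a polynomial.

\begin{lemma}\label{L-2.2}
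Let $\Sigma(u)>-\infty$, let $V$ be uniform on $\Omega_N(u)$, and let $\Xi(t)$ be the score of $V(t)=G_1(t)V$. Then $\E\Vert\Xi(t)\Vert_2^2\to\Vert\xi(U_tu)\Vert_2^2$ in $L^1(dt)$. If this convergence holds at a given $t$ along a subsequence, then along that subsequence
$$
\E\Vert\Xi(t)-q(V(t))\Vert_2^2\longrightarrow\Vert\xi(U_tu)-q(U_tu)\Vert_2^2
$$
for every Laurent polynomial $q$.
\end{lemma}
\begin{proof}
By \eqref{Eq-2.4}, $\E\,\tr(\Xi(t)q(V(t)))\to\tau(\xi(U_tu)q(U_tu))$. This gives the second assertion, and also $\liminf\E\Vert\Xi(t)\Vert_2^2\geq\Vert\xi(U_tu)\Vert_2^2$ for every $t>0$. By \eqref{Eq-2.3}, (c) and (a), the integrals in $t$ of the left-hand side converge to the finite integral of the right-hand side. Convergence in $L^1(dt)$ follows as in Scheff\'e's lemma.
\end{proof}

For the rest of this section, $A_1,\dots,A_n$ are finite-dimensional and $\cA=A_1\vee\dots\vee A_n$ is embeddable. Let $u_1,\dots,u_n$ be unitaries, free from each other and from $\cA$, with $\Sigma(u_i)>-\infty$. For $t>0$ put $u_i(t)=U_{i,t}u_i$, $\xi_i(t)=\xi(u_i(t))$ and
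$$
\cN_t=\bigvee_iu_i(t)A_iu_i(t)^*\ \subset\ \cM_t=\cA\vee W^*(u_1(t),\dots,u_n(t)).
$$
By (b),
\begin{equation}\label{Eq-2.5}
i^*(u_1A_1u_1^*;\dots;u_nA_nu_n^*)=\frac12\int_0^\infty\sum_i\Vert E_{\cN_t}(\xi_i(t))\Vert_2^2\,dt .
\end{equation}

Write $A_i=\bigoplus_\beta M_{d_\beta}(\mathbb{C})$, with minimal central projections $z_\beta$, and set
$$
c_i=\sum_\beta\frac{d_\beta^2}{\tau(z_\beta)}z_\beta,\qquad\kappa(A_i)=\Vert c_i\Vert_\infty .
$$
Fix a finite group $\mathcal{G}_i$ of unitaries that spans $A_i$. Let $\cP$ be the unital algebraic free product of $A_1,\dots,A_n$ and the Laurent polynomial algebras in $n$ symbols $u_1,\dots,u_n$. We evaluate its elements in $\cM_t$ by $u_i\mapsto u_i(t)$. Define derivations $D_0,\dots,D_n:\cP\to\cP\otimes\cP$ by
$$
D_0a=1\otimes a-a\otimes1,\quad D_0u_j=-u_j\otimes1,\qquad D_ia=0,\quad D_iu_j=\delta_{ij}\,u_i\otimes1,
$$
where $a\in A_1\cup\dots\cup A_n$ and $i\geq1$. In particular, $D_0u_j^*=1\otimes u_j^*$ and $D_iu_i^*=-1\otimes u_i^*$. Put $E_0=\tau$, $E_i=E_{A_i}$ and
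$$
\Theta_0=-\sum_j\xi_j(t),\qquad\Theta_i=\frac{c_i}{|\mathcal{G}_i|}\sum_{w\in\mathcal{G}_i}w\,\xi_i(t)\,w^* .
$$
For $0\leq r\leq n$ and $p,q\in\cP$, write $D_rp=\sum p'\otimes p''$ and $D_rq=\sum q'\otimes q''$, and define
\begin{equation}\label{Eq-2.6}
\Delta_r(p,q)=p\,\Theta_r\,q+\I\Big(\sum p'E_r(p'')q+\sum pE_r(q')q''\Big)\in L^2(\cM_t).
\end{equation}
Let $\cD_t$ be the closed linear span of all these vectors. Its definition involves no matrices.

We now build the matrix model. For $N$ running over the multiples of a suitable integer, choose unital representations $\pi_i:A_i\to M_N(\mathbb{C})$ whose joint moments converge to those of $A_1,\dots,A_n$ in $\cA$. This is possible because $\cA$ is embeddable and microstates of a finite-dimensional algebra are close to representations. Let $V_i(t)$ and $\Xi_i(t)$ be as in Lemma \ref{L-2.2} for $u_i$, and let $f_{i,t}$ be the density of $V_i(t)$. Since $f_{i,t}$ is conjugation-invariant, $\Xi_i(t)$ commutes with $V_i(t)$. Let $g$ be Haar distributed on $\UN$, and let $h_i$ be Haar distributed on the unitary group of the commutant $\pi_i(A_i)'$. Take the processes $V_i(\cdot)$, the $h_i$ and $g$ independent, and put
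$$
W_i(t)=g\,V_i(t)\,h_i .
$$
The processes $gG_i(t)g^*$ are again Brownian motions independent of $W(0)$. Hence $W(t)$ is the heat flow started from $W(0)$.

Fix $t>0$ and drop it from the notation. The joint density of $(W,g,h)$ is $\prod_if_{i,t}(g^*W_ih_i^*)$. Differentiating its marginal in $W$ shows that the scores of $W$ are
\begin{equation}\label{Eq-2.7}
Z_i=\E[\,\hat\Xi_i\,|\,W\,],\qquad\hat\Xi_i:=g\,\Xi_i\,g^* .
\end{equation}
Evaluate $p\in\cP$ as a random matrix $\hat p$ by
$$
\hat a=g\pi_i(a)g^*\quad(a\in A_i),\qquad\hat u_i=gV_ig^*=W_ih_i^*g^* .
$$
Note that $\hat u_i\hat a\hat u_i^*=W_i\pi_i(a)W_i^*$ is a function of $W$. Let $\hat\Delta_r(p,q)$ be the matrix version of \eqref{Eq-2.6}, in which $\xi_j$ is replaced by $\hat\Xi_j$, and $E_r$ and $c_i$ are computed with respect to $\tr$.

\begin{lemma}\label{L-2.3}
One has $\E[\hat\Delta_r(p,q)\,|\,W]=0$.
\end{lemma}
\begin{proof}
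We integrate by parts in $(g,h)$ with $W$ fixed.

For $r=0$, use the flow $g\mapsto e^{\I sH}g$. It sends $\hat a$ to $e^{\I sH}\hat ae^{-\I sH}$ and $\hat u_j$ to $\hat u_je^{-\I sH}$. So the derivative of $\hat p$ is $\I\sum\hat p'H\hat p''$, where $D_0p=\sum p'\otimes p''$. The flow sends $V_j$ to $e^{-\I sg^*Hg}V_j$, so the logarithmic derivative of the density is $-N^2\sum_j\tr(\hat\Xi_jH)$. Take $H=H_\alpha$, integrate the function $\hat pH_\alpha\hat q$ by parts, and sum over $\alpha$. By \eqref{Eq-2.2} the result is the assertion.

For $r=i\geq1$, use the flow $h_i\mapsto e^{-\I sL}h_i$, where $L\in\pi_i(A_i)'$ is Hermitian, and put $H=gLg^*$. This flow sends $\hat u_i$ to $\hat u_ie^{\I sH}$ and fixes $H$ and the other generators. So the derivative of $\hat p$ is now given by $D_i$. The flow sends $V_i$ to $V_ie^{\I sL}$. Since $\Xi_i$ commutes with $V_i$, the logarithmic derivative of the density is $N^2\tr(\hat\Xi_iH)$.

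Write $\pi_i(A_i)'=\bigoplus_\beta1_{d_\beta}\otimes M_{n_\beta}(\mathbb{C})$. Let $L$ run over the matrices $n_\beta^{-1/2}\,1\otimes l$, where $l$ runs over a Hermitian basis of $M_{n_\beta}(\mathbb{C})$ that is orthonormal for the unnormalized trace. Then
$$
\sum_LLxL=E_{\pi_i(A_i)}(x),\qquad N^2\sum_L\tr(xL)L=\sum_\beta\frac{Nd_\beta}{n_\beta}\,\pi_i(z_\beta)E_{\pi_i(A_i)'}(x).
$$
Here $Nd_\beta/n_\beta=d_\beta^2/\tr(\pi_i(z_\beta))$, and $E_{\pi_i(A_i)'}$ is the average of the conjugations by $\pi_i(\mathcal{G}_i)$. Integrating $\hat pH\hat q$ by parts and summing over $L$ gives the assertion.
\end{proof}

These loop equations yield a microstates-free bound in the direction opposite to Proposition \ref{P-2.1}.

\begin{proposition}\label{P-2.4}
In the above setting, $\cD_t$ is orthogonal to $\cN_t$ for almost every $t$, and
$$
-\lorb(u_1A_1u_1^*,\dots,u_nA_nu_n^*)\leq\frac12\int_0^\infty\sum_i\mathrm{dist}(\xi_i(t),\cD_t)^2\,dt .
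$$
\end{proposition}
\begin{proof}
Let $S_N$ be the relative entropy of $W(0)$ with respect to $\gamma$. Let $\Gamma$ be any of the orbital microstate sets of the algebras $u_iA_iu_i^*$ formed with $\mathbf{A}_i=\pi_i(\mathbf{X}_i)$. By (d), $\mathbb{P}(W(0)\in\Gamma)\to1$. Since
$$
S_N\geq-\mathbb{P}(W(0)\in\Gamma)\log\gamma(\Gamma)-\log2,
$$
we get $-\lorb\leq\limsup N^{-2}S_N$. Pass to a subsequence that realizes this limit superior. Then pass to a further subsequence along which the convergence in Lemma \ref{L-2.2} holds for all $i$ and almost every $t$. Fix such a $t$.

Let $\Delta$ be a finite linear combination of the vectors \eqref{Eq-2.6}, and let $\hat\Delta$ be its matrix version. We claim that
\begin{equation}\label{Eq-2.8}
\E\Vert\hat\Xi_i-\hat\Delta\Vert_2^2\to\Vert\xi_i(t)-\Delta\Vert_2^2,\qquad\E\,\tr(\hat p\hat\Delta)\to\tau(p\Delta)\quad(p\in\cP).
\end{equation}
The matrices $\hat p$ are bounded in operator norm, uniformly in $N$. So by Lemma \ref{L-2.2} we may replace each $\hat\Xi_j$ by a Laurent polynomial in $\hat u_j$, and $\xi_j(t)$ by the same polynomial in $u_j(t)$, with an arbitrarily small $L^2$-error. After this replacement, every expression is a polynomial whose coefficients are bounded and converge in probability, because the $A_i$ are finite-dimensional. Hence \eqref{Eq-2.8} follows from (d).

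If $p$ is a polynomial in the $u_jA_ju_j^*$, then $\hat p$ is a function of $W$. Lemma \ref{L-2.3} and \eqref{Eq-2.8} then give $\tau(p\Delta)=0$, which is the first assertion. Next, \eqref{Eq-2.7} and Lemma \ref{L-2.3} give $Z_i=\E[\hat\Xi_i-\hat\Delta\,|\,W]$. By \eqref{Eq-2.8} and the arbitrariness of $\Delta$,
$$
\limsup\E\Vert Z_i(t)\Vert_2^2\leq\mathrm{dist}(\xi_i(t),\cD_t)^2 .
$$
The right-hand side is measurable in $t$, being an infimum of countably many measurable functions. Finally, $\E\Vert Z_i(t)\Vert_2^2\leq\E\Vert\Xi_i(t)\Vert_2^2$, and these majorants converge in $L^1(dt)$. So the reverse Fatou lemma applies to \eqref{Eq-2.3} and completes the proof.
\end{proof}

\section{Analysis of the Algebra $\cN_t$}

A comparison of \eqref{Eq-2.5} with Proposition \ref{P-2.4} shows what is needed: $\cD_t$ should fill the orthogonal complement of $\cN_t$. We first prove this when the $u_i(t)$ are close to Haar unitaries. The initial position plays no role in the estimate.

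\begin{proposition}\label{P-3.1}
In the setting of Proposition \ref{P-2.4}, put $K=\max\{n,\kappa(A_1),\dots,\kappa(A_n)\}$. Suppose that
\begin{equation}\label{Eq-3.1}
\sum_{k\geq1}16^k|\tau(u_i(t)^k)|\leq\frac1{100K},\qquad1\leq i\leq n .
\end{equation}
Then $L^2(\cN_t)+\cD_t$ is dense in $L^2(\cM_t)$.
\end{proposition}
\begin{proof}
We call the following elements of $\cP$ {\it letters}:
\begin{itemize}
\item {\it visible letters}, of degree $0$: polynomials in the $u_jA_ju_j^*$ whose value in $\cM_t$ is a contraction;
\item {\it hidden letters}, of degree $1$: polynomials in the $A_j$ whose value is a contraction;
\item the elements $u_j$ and $u_j^*$, of degree $2$.
\end{itemize}
A {\it word} is a finite sequence of letters, and its degree is the sum of their degrees. Its value is the product, which is a contraction. The same element may be the value of words of different degrees.

Visible letters may be treated as constants in \eqref{Eq-2.6}. Indeed, $D_0(u_jau_j^*)=0$ for $a\in A_j$. For $i\geq1$, the two terms of $D_i(u_iau_i^*)=u_i\otimes au_i^*-u_ia\otimes u_i^*$ cancel in \eqref{Eq-2.6}, because $E_i$ is $A_i$-bimodular. For a hidden letter $m$ we have $D_0m=1\otimes m-m\otimes1$ and $D_im=0$.

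Let $\ell$ be a bounded linear functional on $L^2(\cM_t)$ that vanishes on $\cN_t$ and on $\cD_t$. Put
$$
C=\sup_w4^{-\deg w}|\ell(w)|<\infty,
$$
where $w$ runs over all words. It suffices to show that $C=0$. Words of degree $0$ lie in $\cN_t$, so we consider a word $w$ of positive degree.

Suppose first that $w$ contains a letter $u_i$. Write $w=pq$, where $p$ ends with this letter, and use $\ell(\Delta_i(p,q))=0$. In the bracket of \eqref{Eq-2.6}, differentiating the chosen letter gives $w$ itself. Every other letter $u_i^{\pm1}$ of $w$ gives one further term, in which a subword $s$ is replaced by the hidden letter $E_i(s)$. Consider the $k$-th such letter to the left or to the right of the chosen one.
\begin{itemize}
\item If it is on the left, or if it is $u_i$ and is on the right, then $s$ contains at least $k$ letters $u_i^{\pm1}$. So the degree drops by at least $2k-1$.
\item If it is $u_i^*$ and is on the right, then $s$ is the subword strictly between the two letters. The new word contains $u_iE_i(s)u_i^*$, which we regard as a single visible letter. So the degree drops by $\deg s+4\geq2k+2$.
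\end{itemize}
The further terms therefore contribute at most $2\sum_{k\geq1}4^{1-2k}=8/15$ times $4^{\deg w}C$.

By \eqref{Eq-2.1}, the term $p\Theta_iq$ is obtained by inserting two hidden letters and a power $u_i^{\pm k}$, with coefficients of total modulus at most $2\kappa(A_i)|\tau(u_i(t)^k)|$. This raises the degree by $2k+2$. By \eqref{Eq-3.1} this term contributes at most $32/100$ times $4^{\deg w}C$. Hence $|\ell(w)|\leq\frac9{10}4^{\deg w}C$. If $w$ contains a letter $u_i^*$, we let $q$ begin with that letter. Differentiating it gives $-w$, and the same estimates hold with left and right exchanged.

There remains the case $w=\nu_0m_1\nu_1\cdots m_k\nu_k$, with visible letters $\nu_j$, hidden letters $m_j$ and $k\geq1$. Use $\ell(\Delta_0(p,q))=0$ with $p=\nu_0$ and $q=m_1\nu_1\cdots m_k\nu_k$. Writing $q=x_jm_jy_j$ for each $j$, the bracket in \eqref{Eq-2.6} is
$$
\sum_{j=1}^k\big(\tau(x_j)\,\nu_0m_jy_j-\tau(x_jm_j)\,\nu_0y_j\big).
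$$
The first term for $j=1$ is $w$. The other terms lower the degree by $j-1$ and by $j$, respectively. So they contribute at most $2\sum_{j\geq1}4^{-j}=2/3$ times $4^{\deg w}C$. By \eqref{Eq-2.1} and \eqref{Eq-3.1}, the term $p\Theta_0q$ contributes at most $2/100$ times $4^{\deg w}C$.

In all cases $|\ell(w)|\leq\frac9{10}4^{\deg w}C$. Thus $C\leq\frac9{10}C$, and $C=0$.
\end{proof}

For diffuse algebras in amenable position the opposite happens. However strong the noise is, the original position can be recovered exactly, as long as $\tau(u)\neq0$.

\begin{proposition}\label{P-3.2}
Let $A,B$ be arbitrary subalgebras, and let $u$ be a unitary, free from $\cA=A\vee B$, with $\tau(u)\neq0$. Put $\cN=uAu^*\vee B$. Let $A_0\subset A$ and $B_0\subset B$ be subalgebras such that $B_0$ is diffuse and $A_0\vee B_0$ is amenable. Then $A_0\subset\cN$. If $A_0$ is also diffuse, then $u\in\cN$, and hence $\cN=\cA*W^*(u)$.
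\end{proposition}
\begin{proof}
Put $\cM=\cA*W^*(u)$, $\mathcal{C}=A_0\vee B_0$, $\lambda=\tau(u)$ and $v=u-\lambda$. Let $a\in A_0$ be a contraction with $\tau(a)=0$. Then
\begin{equation}\label{Eq-3.2}
uau^*-|\lambda|^2a=\lambda\,av^*+\bar\lambda\,va+vav^* .
\end{equation}
Choose a Haar unitary $b\in B_0$ and consider the contraction
$$
e=\frac1k\sum_{j=1}^kb^j\otimes(b^{-j})^{\op}\in\cM\otimes_{\min}\mathcal{C}^{\op}.
$$
It satisfies $(\tau\otimes\id)(e^*e)=(\tau\otimes\id)(ee^*)=1/k$.

Let $\Pi$ be the projection of $L^2(\cM)$ onto the closed span of the reduced words that begin with a centered element of $\cA$. We let it act on the first tensor leg. For $m\in\cA$ one has $(1-\Pi)m(1-\Pi)=\tau(m)(1-\Pi)$. Hence, if $m$ is a contraction,
$$
\Vert e(m\otimes1)(1-\Pi)\Vert^2=\Vert(\tau\otimes\id)\big(e^*e\,(mm^*\otimes1)\big)\Vert\leq1/k .
$$
In the same way, $\Vert(1-\Pi)(m\otimes1)e\Vert^2\leq1/k$.

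Each $y\in\{v,v^*,vav^*\}$ is a reduced word that begins and ends in $W^*(u)$. So $\Pi y\Pi=0$, that is, $y=(1-\Pi)y+\Pi y(1-\Pi)$. For contractions $m,m'\in\cA$ it follows that
$$
\Vert e\,(mym'\otimes(a^*)^{\op})\,e\Vert\leq2\Vert y\Vert_\infty k^{-1/2}.
$$
Since $\Vert v\Vert_\infty\leq2$, formula \eqref{Eq-3.2} gives
$$
\big\Vert e\,\big((uau^*-|\lambda|^2a)\otimes(a^*)^{\op}\big)\,e\big\Vert\leq16k^{-1/2}.
$$
Now apply the map $\id-E_\cN\otimes\id$, which has norm at most $2$. It commutes with left and right multiplication by $e$, because $b\in\cN$. Since $uau^*\in\cN$, we obtain
\begin{equation}\label{Eq-3.3}
|\lambda|^2\,\big\Vert e\,\big((a-E_\cN(a))\otimes(a^*)^{\op}\big)\,e\big\Vert\leq32k^{-1/2}.
\end{equation}

As $\mathcal{C}$ is amenable, its left and right actions on $L^2(\mathcal{C})$ define a representation of $\mathcal{C}\otimes_{\min}\mathcal{C}^{\op}$ \cite{Co}. Composing with $E_{\mathcal{C}}\otimes\id$, we see that $\omega(x\otimes z^{\op})=\tau(xz)$ defines a state on $\cM\otimes_{\min}\mathcal{C}^{\op}$. It satisfies
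$$
\omega(e(x\otimes z^{\op})e)=\frac1{k^2}\sum_{j,l}\tau(b^jxb^lb^{-l}zb^{-j})=\tau(xz).
$$
Applying $\omega$ to the element in \eqref{Eq-3.3} gives $|\lambda|^2\Vert a-E_\cN(a)\Vert_2^2\leq32k^{-1/2}$ for every $k$. Thus $a\in\cN$, and so $A_0\subset\cN$.

If $A_0$ is diffuse, choose a Haar unitary $w\in A_0$. Then $\cN$ contains
$$
\frac1k\sum_{j=1}^k(uw^ju^*)w^{-j}=\bar\lambda u+\frac uk\sum_{j=1}^kw^jv^*w^{-j}.
$$
By freeness the vectors $w^jv^*w^{-j}$ are mutually orthogonal, so the last term tends to $0$ in $L^2$. Therefore $u\in\cN$, and $A=u^*(uAu^*)u\subset\cN$.
\end{proof}

\section{Free Mutual Information and Orbital Free Entropy}

We can now prove the main results. Note that $\kappa(M_d(\mathbb{C}))=d^2$, and that $\kappa(\mathbb{C}P+\mathbb{C}(1-P))=1/\min\{\tau(P),1-\tau(P)\}$ for a nontrivial projection $P$.

\begin{theorem}\label{T-4.1}
Let $A_1,\dots,A_n$ be finite-dimensional algebras that generate an embeddable algebra, and put $K=\max\{n,\kappa(A_1),\dots,\kappa(A_n)\}$. For every $T\geq40+4\log K$, the liberated algebras $A_i(T)=U_{i,T}A_iU_{i,T}^*$ satisfy
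\begin{align*}
i^*(A_1(T);\dots;A_n(T))&=-\orb(A_1(T),\dots,A_n(T))\\
&=-\lorb(A_1(T),\dots,A_n(T))<+\infty .
\end{align*}
\end{theorem}
\begin{proof}
Use the setting of \S2 with each $u_i$ distributed as $U_T$, so that $u_i(t)$ is distributed as $U_{T+t}$. By \cite{Bi},
$$
\tau(U_s^k)=e^{-ks/2}\sum_{l=0}^{k-1}\frac{(-s)^l}{l!}k^{l-1}\binom{k}{l+1}.
$$
For $s\geq1$ we have $s^l\binom{k}{l+1}\leq(1+s)^k$. Hence $|\tau(U_s^k)|\leq r^k$, where
$$
r=e(1+s)e^{-s/2}\leq6e^{-s/4}.
$$
For $s\geq T$ this gives $16r\leq96e^{-10}/K\leq1/(200K)$. So $\Sigma(u_i)>-\infty$, and \eqref{Eq-3.1} holds for all $t$.

By Propositions \ref{P-2.4} and \ref{P-3.1}, $\cD_t=L^2(\cM_t)\ominus L^2(\cN_t)$ for almost every $t$. For such $t$ we have $\mathrm{dist}(\xi_i(t),\cD_t)=\Vert E_{\cN_t}(\xi_i(t))\Vert_2$. Proposition \ref{P-2.1}, Proposition \ref{P-2.4} and \eqref{Eq-2.5} now give
$$
i^*\leq-\orb\leq-\lorb\leq i^* .
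$$
By \eqref{Eq-2.5} and (a), the common value is at most $-n\Sigma(U_T)<+\infty$.
\end{proof}

\begin{theorem}\label{T-4.2}
Suppose that $A$ and $B$ contain diffuse subalgebras $A_0$ and $B_0$, respectively, such that $A_0\vee B_0$ is amenable. Let $u$ be a unitary, free from $A\vee B$, with $\tau(u)\neq0$. Then
$$
i^*(uAu^*;B)=-\Sigma(u).
$$
If $A\vee B$ is embeddable, then also $\orb(uAu^*,B)=\lorb(uAu^*,B)=\Sigma(u)$, where the value $-\infty$ is allowed. In particular, \eqref{Eq-1.1} then holds for the pair $(U_tAU_t^*,B)$ at every time $t\geq0$, with a finite value when $t>0$.
\end{theorem}
\begin{proof}
The unitary $U_tu$ is free from $A\vee B$ and has trace $e^{-t/2}\tau(u)\neq0$. By Proposition \ref{P-3.2} it belongs to $U_tuAu^*U_t^*\vee B$. So the conditional expectation in (b) fixes $\xi(U_tu)$, and (a) gives $i^*(uAu^*;B)=-\Sigma(u)$. Proposition \ref{P-2.1} then yields $\orb(uAu^*,B)\leq\Sigma(u)$.

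For the reverse inequality we may assume $\Sigma(u)>-\infty$, and we argue as in \cite{U2}. Fix a sequence of joint microstates $(\mathbf{A},\mathbf{B})$ for the generators of $A$ and $B$. By (d), for any given precision and all large $N$, at least half of the $V\in\Omega_N(u)$ make $(V\mathbf{A}V^*,\mathbf{B})$ a microstate for $(uAu^*,B)$. By (c), $\lorb(uAu^*,B)\geq\Sigma(u)$. Finally, $\Sigma(U_t)$ is finite for $t>0$, because the distribution of $U_t$ has a bounded density \cite[Corollary 1.7]{V6}.
\end{proof}

The hypothesis on $A_0$ and $B_0$ is met by any two diffuse subalgebras of the hyperfinite II$_1$ factor, by any two commuting diffuse algebras, and by any two algebras with diffuse intersection. The condition $\tau(u)\neq0$ is needed only for the explicit value. If $\tau(u)=0$, then $uAu^*$ and $B$ are free, and in the embeddable case both sides of \eqref{Eq-1.1} vanish.

When only one algebra is diffuse, Proposition \ref{P-3.2} still removes all dependence on the initial position. This lets us combine it with the two-projection theorem.

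\begin{theorem}\label{T-4.3}
Let $A$ be finite-dimensional and let $A\vee B$ be embeddable. Suppose that $B$ contains a diffuse subalgebra $B_0$ such that $A\vee B_0$ is amenable. If $u$ is a unitary, free from $A\vee B$, with $\tau(u)\neq0$, then
\begin{equation}\label{Eq-4.1}
i^*(uAu^*;A)\leq i^*(uAu^*;B)\leq-\orb(uAu^*,B)\leq-\orb(uAu^*,A).
\end{equation}
All four quantities are equal if $A$ is generated by one projection. They are also equal, for any finite-dimensional $A$, if $u$ is distributed as $U_t$ with $t\geq80+8\log\max\{2,\kappa(A)\}$.
\end{theorem}
\begin{proof}
By Proposition \ref{P-3.2}, the algebra $U_tuAu^*U_t^*\vee B$ contains $U_tuAu^*U_t^*\vee A$. So the first inequality follows from (b). The second is Proposition \ref{P-2.1}.

For the third, choose joint microstates $(\pi(A),\mathbf{B})$ for $A\vee B$, where $\pi$ is a unital representation of $A$. We use asymptotic freeness with amalgamation \cite[\S\S3--4]{BDJ}, in the following form. Let $h$ be Haar distributed on the unitary group of $\pi(A)'$. If bounded tuples $\mathbf{Y}$ and $\mathbf{B}$ each converge in moments jointly with $\pi(A)$, then $(h\mathbf{Y}h^*,\pi(A),\mathbf{B})$ converges in probability to the free product of the two limits with amalgamation over $A$.

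The quantity $\orb(uAu^*,A)$ is computed from the sets $\Gamma$ of those $V\in\UN$ for which $(V\pi(A)V^*,\pi(A))$ is a microstate. These sets are invariant under $V\mapsto hV$. Moreover, $uAu^*\vee A$ and $A\vee B$ are free over $A$. So, given a precision for $(uAu^*,B)$, the following holds for every sufficiently fine $\Gamma$, all large $N$ and every $V\in\Gamma$: with probability at least $1/2$, the pair $(hV\pi(A)V^*h^*,\mathbf{B})$ is a microstate of that precision. By Fubini's theorem, at least half of $\Gamma$ consists of orbital microstates for $(uAu^*,B)$. This proves \eqref{Eq-4.1}.

If $A=\mathbb{C}P+\mathbb{C}(1-P)$, the outer terms of \eqref{Eq-4.1} are equal by the two-projection theorem, that is, by \cite[Theorem 4.3]{IU} if $\tau(P)=1/2$ and by \cite{Ha} in general. The last assertion follows from Theorem \ref{T-4.1} with $A_1=A_2=A$, because $U_{2,t/2}^*U_{1,t/2}$ is distributed as $U_t$.
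\end{proof}

We end with a consequence for two self-adjoint variables. For them, \eqref{Eq-1.1} gives the free analogue of the classical formula that expresses mutual information through entropies.

\begin{corollary}\label{C-4.4}
Let $X,Y$ be self-adjoint variables with non-atomic distributions.
\begin{itemize}
\item[(1)] Suppose that $W^*(X,Y)$ is amenable and that $\chi(X)$ and $\chi(Y)$ are finite. Then for every $t>0$,
$$
i^*(W^*(U_tXU_t^*);W^*(Y))=\chi(X)+\chi(Y)-\chi(U_tXU_t^*,Y)=-\Sigma(U_t).
$$
\item[(2)] Suppose only that $W^*(X,Y)$ is embeddable. Then $(X,Y)$ is a limit in moments of pairs that have the same marginal distributions and satisfy \eqref{Eq-1.1} with a finite value.
\end{itemize}
\end{corollary}
\begin{proof}
Assertion (1) follows from Theorem \ref{T-4.2} and the formula $\chi(X',Y)=\orb(X',Y)+\chi(X')+\chi(Y)$ for single self-adjoint variables \cite{HMU}.

For (2), take microstates $(X_N,Y_N)$ for $(X,Y)$. Replace the $j$-th smallest eigenvalue of $X_N$ by the function $s\in[0,1]\mapsto Q((j-1+s)/N)$, where $Q$ is the quantile function of $X$. Modify $Y_N$ in the same way. We obtain $X_N',Y_N'$ in the amenable algebra $M_N(\mathbb{C})\otimes L^\infty[0,1]$. They have the same distributions as $X$ and $Y$, and $\Vert X_N'-X_N\Vert_2+\Vert Y_N'-Y_N\Vert_2\to0$. By Theorem \ref{T-4.2}, the pairs $(U_{1/N}X_N'U_{1/N}^*,Y_N')$ have the required properties.
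\end{proof}

\begin{remark}\label{R-4.5}{\rm
Propositions \ref{P-2.1} and \ref{P-2.4} hold at all times. For finite-dimensional algebras in an embeddable position, liberated for a time $T>0$, the identity \eqref{Eq-1.1} can therefore fail only if $L^2(\cN_t)+\cD_t$ fails to be dense for a set of later times of positive measure. This is a microstates-free condition. The constants in Theorem \ref{T-4.1} have not been optimized. We do not know whether the waiting time can be removed in Theorem \ref{T-4.3}, nor whether \eqref{Eq-1.1} holds for two correlated semicircular variables.
}
\end{remark}

\end{document}
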